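\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\acit}{\textup{ACIT}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\title[Minimisation by Generic Saturation]
{Minimisation of Multiplicity Tree Automata\\ by Generic Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted tree automata, minimisation, polynomial identity testing,
rank reduction}

\begin{document}

\begin{abstract}
We revisit the problem of deciding whether a multiplicity tree automaton with
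rational weights has an equivalent with at most $d$ states. Kiefer,
Maru\v{s}i\'{c} and Worrell proved that this problem and polynomial identity
testing reduce to each other in logarithmic space. We give a short proof of
both reductions from first principles. For the upper bound we run the usual
saturation procedure, followed by $d$ steps of Gaussian elimination, and put
fresh variables wherever a choice is required. The resulting polynomial is
zero exactly when $d$ states suffice. The argument needs no product automaton,
Gram matrix or determinant, and the construction is valid over every field. We
also recover the quadratic minimisation algorithm in the unit-cost model.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about any kind of automaton is how few states are needed to
realise a given behaviour. We study this question for multiplicity tree
automata, the field-weighted model of Berstel and Reutenauer~\cite{BR82}. Here
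the answer is the rank of a Hankel matrix, and linear algebra finds it with
polynomially many arithmetic operations. The numbers involved can have
exponentially many digits, however, so this does not settle the complexity on
a Turing machine.

The main theorem of Kiefer, Maru\v{s}i\'{c} and
Worrell~\cite[Section~5]{KMW17} identifies that complexity: over $\Q$, the
decision version of minimisation is equivalent to \emph{arithmetic circuit
identity testing} (\acit) under logspace many-one reductions. The difficulty is
that the natural algorithm branches on tests of linear independence, whereas
the reduction must output a single circuit.

The proof in~\cite{KMW17} therefore develops a second algorithm, which does
not branch. It bounds the height of the trees and the depth of the contexts
needed to span the forward and backward spaces. It replaces these very large
spanning families by their Gram matrices, expresses the Gram matrices through
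the product of the automaton with itself, and derives recurrences for them
with Kronecker products. It then tests rank by means of circuits for the
characteristic polynomial~\cite{Csanky76,IMR80}. The lower bound is imported
from Maru\v{s}i\'{c} and Worrell~\cite{MW15}. We know of no later
simplification of this proof.

In this work we show that no second algorithm is needed. \emph{A circuit can
leave its choices to its variables.} At each step of saturation we take a
linear combination of all possible next steps, with fresh variables as
coefficients. No assignment leaves the forward and backward spaces, and some
assignment spans them (Proposition~\ref{prop:generic}). The choice of pivot in
Gaussian elimination is handled in the same way (Lemma~\ref{lem:pivot}). These
two observations, each proved in a paragraph, replace all the steps of the
upper bound listed above. For the lower bound we give a direct construction
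with two states per gate.

Our proof of the theorem (Theorem~\ref{thm:main}) consists of
Sections~\ref{sec:fund} and~\ref{sec:decision} and invokes no result from the
literature. Section~\ref{sec:alg}, which it does not use, derives the
unit-cost algorithm of~\cite[Section~4.1]{KMW17} from the same facts. The
results of~\cite{KMW17} on NC minimisation of word automata and on minimal
consistency are separate, and we do not treat them.

\medskip\noindent\textbf{Further Related Work.}
Saturation for tree automata is due to Seidl~\cite{Seidl90}.
Propositions~\ref{prop:closed} and~\ref{prop:min} are known and are proved
here for completeness. The first is a form of the characterisations
in~\cite[Section~3.1]{KMW17}. The second combines the Hankel rank
theorem~\cite{BL83,HO06} with the syntactic algebra~\cite{Boz91}.

For word automata, Kiefer \emph{et al.}~\cite{KMOWW13} already span the
forward space by evaluating a vector of polynomials, with one variable for
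each letter and position. This is the closest precedent for
Proposition~\ref{prop:generic}. It does not carry over directly, since the
trees required may have exponentially many positions. The Gram-matrix method
for words also appears in~\cite{KMOWW13}; see~\cite{Kiefer20} for a concise
account.

Letting variables select the wiring of a circuit is the idea behind universal
arithmetic circuits (see, e.g., Raz~\cite{Raz10}). Lemma~\ref{lem:pivot} is
Wedderburn's rank-one reduction~\cite{Wed34,CFG95} with its denominator
cleared. The lower bound, as a result, belongs to~\cite{MW15}, and the
elimination of variables in its proof follows Allender
\emph{et al.}~\cite{ABKM09}.

\section{Preliminaries}

We put $[n]=\{1,\dots,n\}$ and write $e_1,\dots,e_n$ for the standard basis of
$V=\Q^n$. Elements of $V$ are called \emph{vectors} and elements of the dual
space $V^*$ are called \emph{forms}. The coordinates of a form $\beta$ are
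$\beta(e_1),\dots,\beta(e_n)$.

\subsection{Finite Trees}
Let $\Sigma$ be a finite alphabet in which each symbol $\sigma$ has an arity
$\rk(\sigma)\ge 0$. A \emph{tree} is a finite term $\sigma(t_1,\dots,t_k)$,
where $k=\rk(\sigma)$ and the $t_i$ are trees. A \emph{context} is such a term
in which exactly one leaf carries the extra symbol $\Box$, the \emph{hole}.
Filling the hole of $c$ with a tree or context $t$ gives $c[t]$. Whenever a
symbol $\sigma$ is under discussion, $k$ denotes its arity.

\subsection{Multiplicity Tree Automata}
A \emph{multiplicity tree automaton} (MTA) $\A=(n,\Sigma,\mu,\gamma)$ of
\emph{dimension} $n$ consists of a multilinear map $\mu_\sigma\colon V^k\to V$
for each $\sigma\in\Sigma$, and a form $\gamma$. The map $\mu_\sigma$ is given
by its $n^{k+1}$ \emph{transition weights}, the coordinates of the vectors
$\mu_\sigma(e_{i_1},\dots,e_{i_k})$. These vectors are the rows of the
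transition matrix in~\cite{KMW17}. Weights are written as fractions in binary,
and $|\A|=n+\sum_\sigma n^{k+1}$ counts the weights, including the coordinates
of $\gamma$.

Trees are evaluated by
$\mu(\sigma(t_1,\dots,t_k))=\mu_\sigma(\mu(t_1),\dots,\mu(t_k))$, and $\A$
\emph{recognises} the function $\|\A\|(t)=\gamma(\mu(t))$. Automata that
recognise the same function are \emph{equivalent}, and one of least dimension
among them is \emph{minimal}.

A context $c$ determines a form $\gamma_c$: place the argument in the hole,
evaluate, and apply $\gamma$. Thus $\|\A\|(c[t])=\gamma_c(\mu(t))$.

If $n\le 1$, minimisation is trivial. The minimal dimension is $0$ if
$\gamma=0$ or all nullary symbols have weight $0$, and it is $1$ otherwise.

\section{Fundamentals of Minimisation}\label{sec:fund}

Throughout this section $\A=(n,\Sigma,\mu,\gamma)$ is an MTA. We express its
minimal dimension through two spaces, and then span these spaces without
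branching.

\subsection{Forward and Backward Space}
The \emph{forward space} $\F\subseteq V$ is the span of all $\mu(t)$, and the
\emph{backward space} $\B\subseteq V^*$ is the span of all $\gamma_c$.
Consider the following \emph{rules}, where $\sigma\in\Sigma$, $j\in[k]$, the
$u_i$ are vectors and $\beta$ is a form. They produce
\begin{enumerate}
\item[(R1)] the vector $\mu_\sigma(u_1,\dots,u_k)$;
\item[(R2)] the form $\gamma$;
\item[(R3)] the form $\mu_\sigma^j(u_1,\dots,u_{j-1},\beta,u_{j+1},\dots,u_k)$,
defined as
\[
u\mapsto\beta\bigl(\mu_\sigma(u_1,\dots,u_{j-1},u,u_{j+1},\dots,u_k)\bigr).
\]
\end{enumerate}
Each rule is multilinear. The coefficients of $\mu_\sigma^j$ are the
transition weights of $\sigma$, with the $j$th index and the output index
exchanged. A pair of subspaces $U\subseteq V$, $W\subseteq V^*$ is
\emph{closed} if the rules, applied to arguments from $U$ and $W$, produce
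only vectors in $U$ and forms in $W$.

\begin{proposition}\label{prop:closed}
The pair $(\F,\B)$ is the least closed pair.
\end{proposition}

\begin{proof}
On arguments $u_i=\mu(t_i)$ and $\beta=\gamma_c$ the rules produce
\[
\mu(\sigma(t_1,\dots,t_k)),\qquad \gamma_\Box,\qquad
\gamma_{c[\sigma(t_1,\dots,t_{j-1},\Box,t_{j+1},\dots,t_k)]}.
\]
By multilinearity, $(\F,\B)$ is closed. The same formulas show that any closed
pair contains every $\mu(t)$, by induction on $t$, and hence every $\gamma_c$,
by induction on the depth of the hole.
\end{proof}

\subsection{A Minimal Automaton}
Put
\[
K=\{u\in\F:\beta(u)=0\text{ for all }\beta\in\B\},\qquad m=\dim(\F/K).
\]
Thus $m$ is the rank of the bilinear pairing $(u,\beta)\mapsto\beta(u)$ on
$\F\times\B$. In particular, for finite families $v_i\in\F$ and $b_j\in\B$,
\begin{equation}\label{eq:pairing}
\rank\bigl(b_j(v_i)\bigr)_{i,j}\le m,
\quad\text{with equality if the families span $\F$ and $\B$.}
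\end{equation}

\begin{proposition}\label{prop:min}
The automaton $\A$ induces an equivalent MTA on $\F/K$, and this MTA is
minimal. Hence the minimal dimension is $m$.
\end{proposition}

\begin{proof}
By (R1), $\mu_\sigma$ maps $\F^k$ into $\F$. If $u_1,\dots,u_k\in\F$ and
$u_j\in K$, then for every $\beta\in\B$ the form (R3) lies in $\B$ and so
vanishes at $u_j$. This says that $\mu_\sigma(u_1,\dots,u_k)\in K$. Also
$\gamma$ vanishes on $K$. So the $\mu_\sigma$ and $\gamma$ descend to $\F/K$,
where they recognise $\|\A\|$.

The linear map $u\mapsto(\gamma_c(u))_c$ on $\F$ has kernel $K$, and its image
is the row space of the \emph{Hankel matrix} $(\|\A\|(c[t]))_{t,c}$. So $m$ is
the rank of this matrix and depends only on $\|\A\|$. The inequality $m\le n$,
applied to any automaton equivalent to $\A$, now gives minimality.
\end{proof}

\subsection{Generic Spanning Sets}
We apply all rules at once, with undetermined coefficients. In round
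$i=1,\dots,2n$ define
\begin{equation}\label{eq:generic}
\begin{aligned}
v_i&=\sum_{\sigma\in\Sigma}{\ast}\,\mu_\sigma(\hat v,\dots,\hat v),\\
b_i&={\ast}\,\gamma+\sum_{\sigma\in\Sigma}\sum_{j=1}^{\rk(\sigma)}
      {\ast}\,\mu_\sigma^j(\hat v,\dots,\hat v,\hat b,\hat v,\dots,\hat v).
\end{aligned}
\end{equation}
Here $\hat v$ abbreviates ${\ast}\,v_1+\dots+{\ast}\,v_{i-1}$ and $\hat b$
abbreviates ${\ast}\,b_1+\dots+{\ast}\,b_{i-1}$, empty sums being zero. Once
these abbreviations are written out, \emph{every occurrence of $\ast$ is a new
variable}. The results of earlier rounds are reused as they are. The
coordinates of $v_i$ and $b_i$ are thus polynomials. An \emph{assignment}
gives a rational value to each variable.

\begin{proposition}\label{prop:generic}
Under every assignment, $v_i\in\F$ and $b_i\in\B$ for all $i$. Under some
assignment, $v_1,\dots,v_{2n}$ span $\F$ and $b_1,\dots,b_{2n}$ span $\B$.
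\end{proposition}

\begin{proof}
The first claim follows by induction, since $(\F,\B)$ is closed.

For the second, assign the variables round by round, and let $U$ and $W$ be
the spans of the vectors and forms obtained so far. If $(U,W)$ is not closed,
some rule leads out of it on some arguments from $U$ and $W$. In the next
round give that rule coefficient $1$, give all other rules coefficient $0$,
and choose the coefficients inside its $\hat v$'s and $\hat b$ so as to
produce those arguments. Then $\dim U+\dim W$ increases. This sum cannot
exceed $2n$, so a closed pair is reached within $2n$ rounds. It contains
$(\F,\B)$ by Proposition~\ref{prop:closed}. Assign any remaining variables
arbitrarily.
\end{proof}

\section{Minimisation Algorithm}\label{sec:alg}

When branching is allowed, the rules can simply be applied one at a time. This
gives the unit-cost result of~\cite{KMW17}, stated there with the bound
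$O(|\A|^2\cdot r)$, where $r$ is the largest arity.

\begin{theorem}
A minimal MTA equivalent to a given MTA $\A$ can be computed in time
$O(|\A|^2)$ with unit-cost arithmetic.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. We may also assume $r\ge1$, since otherwise $\|\A\|$ is
a finite list of numbers and needs at most one state.

\emph{Step 1: Saturate.} Start with empty lists of vectors and of forms. Apply
each rule once to each tuple of listed arguments, and append the result to its
list if it is linearly independent of that list. Each test costs $O(n^2)$ if a
copy of the list is kept in echelon form. By multilinearity and
Proposition~\ref{prop:closed}, the final lists are bases of $\F$ and $\B$.

To evaluate a $k$-ary rule, substitute its arguments from left to right and
store the partial results. There are at most $n^l$ choices of the first $l$
arguments, and for each of them the $l$th substitution costs $O(n^{k+2-l})$.
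So all applications of the rule, with their tests, cost $O((k+1)n^{k+2})$.

\emph{Step 2: Take the quotient.} Gaussian elimination on the matrix of the
pairing yields, in time $O(n^3)$, vectors $u_1,\dots,u_m\in\F$ and forms
$\beta_1,\dots,\beta_m\in\B$ with $\beta_j(u_i)=\delta_{ij}$. The classes of
the $u_i$ are a basis of $\F/K$, with coordinate functions $\beta_j$. The
automaton of Proposition~\ref{prop:min} therefore has final weights
$\gamma(u_i)$ and transition weights
$\beta_j(\mu_\sigma(u_{i_1},\dots,u_{i_k}))$, which we tabulate as in Step~1.

Each symbol contributes $k+1$ rules, so the total time is
$O(\sum_\sigma(k+1)^2n^{k+2})$. Since $(k+1)^2\le3n^k$, this is $O(|\A|^2)$.
\end{proof}

\section{Decision Problem}\label{sec:decision}

An instance of \emph{minimisation} is an MTA $\A$ and an integer $d\ge0$. The
question is whether some MTA of dimension at most $d$ is equivalent to $\A$.
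An instance of \acit\ is a circuit with binary gates $+$, $-$, $\times$, input
gates labelled by variables or nonnegative integers, and a designated output
gate. The question is whether the output is the zero polynomial.

\begin{theorem}[Kiefer, Maru\v{s}i\'{c} and Worrell~\cite{KMW17}]
\label{thm:main}
Minimisation and \acit\ are equivalent under logspace many-one reductions.
\end{theorem}

We prove the two directions in turn. Both use the arithmetic of unreduced
fractions:
\begin{equation}\label{eq:frac}
(p,q)\times(p',q')=(pp',\,qq'),\qquad
(p,q)\pm(p',q')=(pq'\pm qp',\,qq').
\end{equation}

\subsection{Lower Bound}
All three operations in~\eqref{eq:frac} are bilinear, so they can serve as the
transitions of an automaton.

\begin{proposition}
The problem \acit\ reduces in logarithmic space to minimisation with $d=0$.
\end{proposition}

\begin{proof}
We first remove the variables. Let the circuit have encoding length $s$,
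rename its variables to lie among $x_1,\dots,x_s$, and put $D=2^s$ and
$N=2^{D^2}$. By induction, a gate of depth $h<s$ computes a polynomial of
degree at most $2^h<D$ whose coefficients have absolute values summing to at
most $2^{s2^h}<N$. The substitution $x_i=N^{D^{i-1}}$ sends distinct monomials
of degree less than $D$ to distinct powers of $N$. A nonzero output polynomial
therefore takes a nonzero value, since $N$ does not divide the coefficient of
the lowest power that occurs. The value of $x_i$ is obtained from $2$ by
$s(i+1)$ squarings, and these gates can be written in logarithmic space. So we
may assume that every gate $g$ computes an integer $\val(g)$.

Now take the gates as alphabet, with input gates nullary and all others
binary. Let $V$ have one block $\Q^2$ for each gate. The map $\mu_g$ is zero
outside block $g$. If $g$ is an input gate, it writes $(\val(g),1)$ there. If
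$g$ has predecessors $g_1,g_2$, it reads block $g_1$ of its first argument and
block $g_2$ of its second, and combines them by the operation of $g$, as
in~\eqref{eq:frac}.

Let $t_g$ be the tree obtained by unfolding the circuit below $g$. By
induction on $t$, block $g$ of $\mu(t)$ is $(\val(g),1)$ if $t=t_g$, and
$(0,0)$ otherwise. Let $\gamma$ read the first coordinate in the block of the
output gate $o$. The automaton then gives weight $\val(o)$ to $t_o$ and weight
$0$ to every other tree. So it has an equivalent of dimension $0$ exactly when
$\val(o)=0$. Each of its polynomially many weights is $0$, $\pm1$ or an input
label, and can be read off the circuit in logarithmic space.
\end{proof}

\subsection{Upper Bound}
It remains to compare a rank with $d$ without branching. We use one step of
division-free Gaussian elimination, in which two vectors select the pivot.

\begin{lemma}\label{lem:pivot}
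Let $M$ be a rational matrix. As $y$ ranges over row vectors and $z$ over
column vectors, the largest rank attained by
\[
M'=(yMz)\,M-(Mz)(yM)
\]
is $\max(\rank M-1,\,0)$.
\end{lemma}

\begin{proof}
If $Mz=0$ then $M'=0$. Otherwise $\ker M'$ contains both $\ker M$ and
$z\notin\ker M$, so $\rank M'\le\rank M-1$. If $M\ne0$, choose $y,z$ with
$yMz=1$. Then $M-M'$ has rank one, so $\rank M'\ge\rank M-1$.
\end{proof}

\begin{proposition}\label{prop:upper}
Minimisation reduces in logarithmic space to \acit.
\end{proposition}

\begin{proof}
Instances with $n\le1$ or $d\ge n$ are answered directly, so let $n\ge2$ and
$d<n$. Take $v_i$ and $b_j$ from~\eqref{eq:generic}, let $y_0,\dots,y_d$ be
rows and $z_0,\dots,z_d$ columns of new variables, and define
\begin{equation}\label{eq:P}
\begin{aligned}
M_0&=\bigl(b_j(v_i)\bigr)_{i,j\in[2n]},\\
M_{l+1}&=(y_lM_lz_l)\,M_l-(M_lz_l)(y_lM_l)\qquad(0\le l<d),\\
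P&=y_dM_dz_d.
\end{aligned}
\end{equation}
By Proposition~\ref{prop:generic} and~\eqref{eq:pairing}, the largest rank of
$M_0$ over all assignments is $m$. By Lemma~\ref{lem:pivot} and induction, the
largest rank of $M_l$ is $\max(m-l,0)$. Hence $P$ vanishes under all
assignments, that is, $P$ is the zero polynomial, if and only if $m\le d$. By
Proposition~\ref{prop:min}, this is the condition to be decided.

Equations~\eqref{eq:generic} and~\eqref{eq:P} already describe a circuit for
$P$. Each coordinate produced by a rule for $\sigma$ is a sum of $n^k$
products, each consisting of one transition weight and one coordinate of every
argument. Since $n\ge2$, we have $k\le\log_2|\A|$. So each of the $2n$ rounds
of~\eqref{eq:generic} adds $O(|\A|\log^2|\A|)$ gates, and~\eqref{eq:P} adds
$O(n^3)$ gates in all. Each gate and variable is named by a fixed number of
polynomially bounded counters (round, rule, coordinate, summand, factor), and
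the predecessors of a gate are found by arithmetic on these counters. The
circuit can therefore be written in logarithmic space.

Finally, to remove rational constants, split each gate into a numerator and a
denominator according to~\eqref{eq:frac}, with a variable $x$ becoming
$(x,1)$. All denominators are nonzero integers, so we output the numerator of
$P$. Negative constants are obtained by subtraction from $0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The equivalence of $P=0$ and $m\le d$ holds over every field, the weights of
$\A$ being constants of the circuit. For an infinite field the proof is
unchanged. For a finite field, pass to an infinite extension, which alters
neither $P$ nor the rank of the Hankel matrix. The Gram-matrix method, by
contrast, needs $A$ and $A^\top A$ to have the same row space, which can fail
over $\mathbb{C}$ and in positive characteristic.
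\end{remark}

\section{Conclusions and Future Work}

We have shown that the reduction from minimisation to identity testing is the
ordinary minimisation procedure with variables in place of its choices. The
whole construction is given by \eqref{eq:generic} and~\eqref{eq:P}, and its
correctness comes down to counting dimensions.

Our circuit is sequential and may have exponential degree. This is harmless
for \acit, but it means that the method does not yield the deterministic NC
algorithm of~\cite{KMW17} for word automata, where Gram matrices remain
useful. It would be interesting to apply Proposition~\ref{prop:generic} to
other weighted models. Its proof requires only that the spaces of interest be
the least ones closed under a list of maps computed by small circuits.

\begin{thebibliography}{99}

\bibitem{ABKM09}
E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen.
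On the complexity of numerical analysis.
\emph{SIAM J. Comput.}, 38(5):1987--2006, 2009.

\bibitem{BR82}
J.~Berstel and C.~Reutenauer.
Recognizable formal power series on trees.
\emph{Theoret. Comput. Sci.}, 18:115--148, 1982.

\bibitem{Boz91}
S.~Bozapalidis.
Effective construction of the syntactic algebra of a recognizable series on
trees.
\emph{Acta Inform.}, 28:351--363, 1991.

\bibitem{BL83}
S.~Bozapalidis and O.~Louscou-Bozapalidou.
The rank of a formal tree power series.
\emph{Theoret. Comput. Sci.}, 27:211--215, 1983.

\bibitem{CFG95}
M.~T. Chu, R.~E. Funderlic, and G.~H. Golub.
A rank-one reduction formula and its applications to matrix factorizations.
\emph{SIAM Review}, 37(4):512--530, 1995.

\bibitem{Csanky76}
L.~Csanky.
Fast parallel matrix inversion algorithms.
\emph{SIAM J. Comput.}, 5(4):618--623, 1976.

\bibitem{HO06}
A.~Habrard and J.~Oncina.
Learning multiplicity tree automata.
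In \emph{Proc. ICGI 2006}, pages 268--280. Springer, 2006.

\bibitem{IMR80}
O.~H. Ibarra, S.~Moran, and L.~E. Rosier.
A note on the parallel complexity of computing the rank of order $n$ matrices.
\emph{Inform. Process. Lett.}, 11:162, 1980.

\bibitem{Kiefer20}
S.~Kiefer.
Notes on equivalence and minimization of weighted automata.
arXiv:2009.01217, 2020.

\bibitem{KMW17}
S.~Kiefer, I.~Maru\v{s}i\'{c}, and J.~Worrell.
Minimisation of multiplicity tree automata.
\emph{Log. Methods Comput. Sci.}, 13(1:16):1--25, 2017. arXiv:1410.5352.

\bibitem{KMOWW13}
S.~Kiefer, A.~S. Murawski, J.~Ouaknine, B.~Wachter, and J.~Worrell.
On the complexity of equivalence and minimisation for $\Q$-weighted automata.
\emph{Log. Methods Comput. Sci.}, 9(1:08):1--22, 2013. arXiv:1302.2818.

\bibitem{MW15}
I.~Maru\v{s}i\'{c} and J.~Worrell.
Complexity of equivalence and learning for multiplicity tree automata.
\emph{J. Mach. Learn. Res.}, 16:2465--2500, 2015. arXiv:1405.0514.

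\bibitem{Raz10}
R.~Raz.
Elusive functions and lower bounds for arithmetic circuits.
\emph{Theory of Computing}, 6:135--177, 2010.

\bibitem{Seidl90}
H.~Seidl.
Deciding equivalence of finite tree automata.
\emph{SIAM J. Comput.}, 19(3):424--437, 1990.

\bibitem{Wed34}
J.~H.~M. Wedderburn.
\emph{Lectures on Matrices}.
American Mathematical Society, 1934.

\end{thebibliography}

\end{document}
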